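\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Av}{Av}

\title[Optimal levels in the Furstenberg-Zimmer tower]
{The optimal level of approximate weak mixing in the Furstenberg-Zimmer tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avigad and Towsner proved that every measure-preserving system is approximately weak mixing of all orders relative to some level of its Furstenberg-Zimmer tower below $\omega^{\omega^\omega}$. They left open whether $\omega$ is enough. We show that it is, and determine how high one has to go. For $k$ real-valued functions bounded by $1$, the errors at all levels of the tower add up to at most an absolute constant. So the error falls below $\varepsilon$ by level $O(1/\varepsilon)$, whatever the value of $k$, and this rate is optimal. For complex-valued functions, the optimal level is asymptotic to $(k-1)/\varepsilon$.
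\end{abstract}

\maketitle

\section{Introduction}

Let $\XX=(X,\mathcal B,\mu,T)$ be a measure-preserving system. Starting from the trivial factor and repeatedly passing to the maximal compact extension, one obtains a transfinite sequence of factors $(\YY_\alpha)$, the \emph{Furstenberg-Zimmer tower} \cite{F,Zim}. Relative to the top of the tower, $\XX$ is weak mixing of all orders. This is a key step in the proof of Szemer\'edi's theorem in \cite{FKO}. The top can, however, be arbitrarily high among the countable ordinals \cite{BF}.

Avigad and Towsner \cite{AT} showed that an approximation is available much earlier. Given $k$ bounded functions and $\varepsilon>0$, the limit expressing relative weak mixing of order $k$ is less than $\varepsilon$ at some level below $\omega^{\omega^\omega}$. For $k=2$ they obtained the bound $\omega$, and observed that no finite ordinal can replace it. They left open whether $\omega$ suffices for larger $k$, and what the correct dependence on $k$ and $\varepsilon$ is. Towsner \cite{T} extended their method to polynomial and multidimensional averages, with the bound $\omega^{\omega^{\omega^\omega}}$. We know of no later improvement.

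We settle both questions. The level can always be taken to be finite. For real-valued functions bounded by $1$, which is the setting of \cite{AT} up to scaling, the optimal level has order $1/\varepsilon$ \emph{uniformly in $k$}. For complex-valued functions it is asymptotic to $(k-1)/\varepsilon$.

The guiding idea is that the error at level $\alpha$ depends only on how the functions change over a short window of levels above $\alpha$. In general the window has length $k-1$. This is a relative form of Furstenberg's theorem \cite{F} that a finite level of the tower is characteristic for multiple averages. For real-valued functions, the influence of level $\alpha+w$ decays in $w$ at a rate that does not depend on $k$. The reason is that the relevant symmetry groups are connected, and we use the structure theory of Host and Kra \cite{HK} and Ziegler \cite{Z2} to exploit this.

Section~\ref{s:prelim} collects the background, and Section~\ref{s:main} states the results. Section~\ref{s:window} proves the upper bounds that are allowed to depend on $k$. Sections~\ref{s:torus} to~\ref{s:all} prove the main theorem, and Section~\ref{s:lower} gives the lower bounds.

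\section{Preliminaries}\label{s:prelim}

Our systems are invertible transformations of standard probability spaces. We identify a factor with its $\sigma$-algebra and with its $L^2$ space, and write $Tf$ for $f\circ T$. Functions are bounded, and are complex-valued unless we say otherwise. An unmarked norm is the $L^2$ norm. We write $\Av_i a_i$ for $\lim_m\frac1m\sum_{i<m}a_i$, and call a uniformly bounded sequence of functions $(u_i)$ \emph{null} if $\Av_i\|u_i\|^2=0$.

Let $Z(\YY)$ be the maximal compact extension of a factor $\YY$, and let $Z^w$ be the $w$th iterate of $Z$. Thus $\YY_0$ is trivial, $\YY_{\alpha+1}=Z(\YY_\alpha)$, and at a limit ordinal one takes the factor generated by the earlier ones. The space $Z(\YY)$ is spanned by the functions
\[
H_gf=\Av_i\, E(fT^ig\mid\YY)\,T^i\bar g;
\]
see \cite{F} or \cite[Lemma 2.3]{AT}. Since $H_{Tg}=H_g$, a noninvertible system has the same tower as its natural extension, so nothing is lost by assuming invertibility. The operator $H_g$ is positive, with $\langle H_gf,f\rangle=\Av_i\|E(fT^ig\mid\YY)\|^2$. This gives the following standard criterion.

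\begin{lemma}\label{l:crit}
We have $f\perp Z(\YY)$ if and only if $E(fT^ig\mid\YY)$ is null for every $g$. It is enough to check this for a set of $g$ with dense span in $L^2$.
\end{lemma}

\begin{lemma}\label{l:Z}
\begin{enumerate}
\item If $\YY\subseteq\YY'$, then $Z(\YY)\subseteq Z(\YY')$.
\item In a relative product $\XX\times_\YY\VV$ we have $Z^w(\VV)\subseteq\VV\vee Z^w(\YY)$, where $Z^w(\YY)$ is computed in $\XX$.
\item Suppose $\YY$ contains the invariant sets, and let $\mu=\int\mu_z\,dz$ be the ergodic decomposition. For almost every $z$, the factor $Z^w(\YY)$ computed for $\mu_z$ is contained, modulo $\mu_z$, in the one computed for $\mu$. (Here we fix countably generated versions of the factors for $\mu$.)
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from Lemma~\ref{l:crit}.

For (2), by (1) and induction it suffices to show $Z(\VV\vee\YY')\subseteq\VV\vee Z(\YY')$ whenever $\YY\subseteq\YY'\subseteq\XX$. The orthogonal complement of $\VV\vee Z(\YY')$ is spanned by products $gh$, with $g$ in $\VV$, $h$ in $\XX$, and $h\perp Z(\YY')$. For any $g'$ in $\VV$ and $h'$ in $\XX$, the sequence
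\[
E(gh\,T^i(g'h')\mid\VV\vee\YY')=g\,T^ig'\,E(hT^ih'\mid\YY')
\]
is null. Hence $gh\perp Z(\VV\vee\YY')$.

For (3), it suffices to take $w=1$. Let $f,g$ range over a countable family that is dense in every $L^2(\mu_z)$, and put $h=f-E(f\mid Z(\YY))$. Conditional expectations on $\YY$ and $Z(\YY)$ for $\mu$ also serve for almost every $\mu_z$. The limit $\Av_i\|E(hT^ig\mid\YY)\|^2_{L^2(\mu_z)}$ exists by the mean ergodic theorem, and its integral over $z$ is $0$. So, for almost every $z$, all these $h$ are orthogonal in $L^2(\mu_z)$ to the maximal compact extension of $\YY$ for $\mu_z$. They span the orthogonal complement of the factor $Z(\YY)$ computed for $\mu$, which proves the claim.
\end{proof}

A \emph{nilsystem} is a translation by an element $a\in G$ on a compact quotient $G/\Gamma$, with Haar measure, where $G$ is a nilpotent Lie group and $\Gamma$ is discrete. A \emph{nilfactor} is a factor isomorphic to a nilsystem. If $\WW$ is ergodic, $\NN(\WW)$ denotes the factor generated by its nilfactors. We use the following results of \cite{HK,Z2}; see also \cite{HKb}.

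\begin{theorem}\label{t:HK}
For every system $\WW$ and every $k$, there is a probability measure $\nu$ on $W^k$, the \emph{Furstenberg joining}, such that for all $F_0,\ldots,F_{k-1}$,
\[
\int\bigotimes_{l<k}F_l\,d\nu=\Av_i\int\prod_{l<k}T^{li}F_l .
\]
If $\WW$ is ergodic, this quantity is unchanged when the $F_l$ are projected on $\NN(\WW)$. Moreover, $\NN(\WW)$ is the limit of an increasing sequence of nilfactors, and $E(g\mid\NN(\WW))=E(g\mid\NN(\VV))$ whenever $g$ lies in a factor $\VV$.
\end{theorem}

We also need three facts about an ergodic nilsystem $(G/\Gamma,a)$. As usual, we arrange that the identity component $G^\circ$ is simply connected, and that $G^\circ$ and $a$ generate $G$. Put $G_0=G_1=G$ and $G_{s+1}=[G_s,G]$ for $s\ge1$.
\begin{itemize}
\item[(N1)] An ergodic joining of ergodic nilsystems $(G'/\Gamma',a')$ and $(G/\Gamma,a)$ is Haar measure on a closed orbit of a closed subgroup $L\le G'\times G$ generated by $L^\circ$ and $(a',a)$. In particular, it is a nilsystem \cite{Le,HKb}.
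\item[(N2)] For $g\in G_j$, the Furstenberg joining is invariant under translation by $(g^{\binom lj})_{l<k}$. Indeed, it is Haar measure on the Hall-Petresco nilmanifold, whose group contains these elements; see \cite{Z1}, \cite[Section 5]{BHK}, and \cite[Chapter 15]{HKb}.
\item[(N3)] Call a closed connected normal subgroup $N$ \emph{rational} if its orbits in $G/\Gamma$ are compact. If $N$ is rational, so is $[N,G]$. This follows from Mal'cev's theory \cite[Chapter 10]{HKb}: the Lie algebra of $[N,G]$ is spanned by the rational subspaces $(\mathrm{Ad}\,\gamma-1)\mathrm{Lie}(N)$, $\gamma\in\Gamma$.
\end{itemize}

\section{Main results}\label{s:main}

Fix $k\ge2$ and functions $f_0,\ldots,f_{k-1}$ on $\XX$ with $\|f_l\|_\infty\le1$. Write $E_\alpha$ for $E(\,\cdot\mid\YY_\alpha)$, and set
\[
P^i=\prod_{l<k}T^{li}f_l,\qquad P^i_\alpha=\prod_{l<k}T^{li}E_\alpha f_l,\qquad
D_\alpha=\Av_i\|E_\alpha P^i-P^i_\alpha\|^2 .
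\]
The limit exists by Theorem~\ref{t:HK}, applied to $\XX\times_{\YY_\alpha}\XX$. The main theorem of \cite{AT} says that, for real-valued functions, $D_\alpha<\varepsilon$ for some $\alpha<\omega^{\omega^\omega}$. Ours is the following.

\begin{theorem}\label{t:real}
There is an absolute constant $C$ such that, for every $\XX$, every $k$, and all real-valued $f_0,\ldots,f_{k-1}$ bounded by $1$,
\[
\sum_\alpha D_\alpha\le C,
\]
where the sum is over all ordinals. In particular, for every $\varepsilon>0$ there are natural numbers $n$ and $\alpha\le C/\varepsilon$ such that for every $m\ge n$,
\[
\frac1m\sum_{i<m}\int\Big(E\Big(\prod_{l<k}T^{li}f_l\Bigm|\YY_\alpha\Big)-\prod_{l<k}T^{li}E(f_l\mid\YY_\alpha)\Big)^2d\mu<\varepsilon .
\]
\end{theorem}

For arbitrary bounded real functions, the bound becomes $C\varepsilon^{-1}\prod_l\|f_l\|_\infty^2$. The next theorem has explicit constants and allows complex values. The one after it shows that, for fixed $k$, ergodicity improves the exponent.

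\begin{theorem}\label{t:complex}
For complex-valued functions bounded by $1$, we have $\sum_{\alpha\ge k-1}D_\alpha\le k-1$. For every $\varepsilon>0$ there is an $\alpha\le(k-1)\lfloor1+\varepsilon^{-1}\rfloor$ with $D_\alpha<\varepsilon$.
\end{theorem}

\begin{theorem}\label{t:erg}
If $\XX$ is ergodic, then $\sum_\alpha D_\alpha^{1/2}\le C_k$, where $C_k$ depends only on $k$. Hence $D_\alpha<\varepsilon$ for some $\alpha\le C_k\varepsilon^{-1/2}$.
\end{theorem}

All three rates are optimal.

\begin{theorem}\label{t:lower}
Let $k\ge2$ and $0<\varepsilon\le1/64$. In each of the following cases there are a system and functions bounded by $1$ such that $D_\alpha\ge\varepsilon$ throughout the stated range.
\begin{enumerate}
\item The functions are real, and $\alpha\le1/(16\varepsilon)$. If $k>1/(8\varepsilon)$, the system can be taken to be ergodic.
\item The functions are complex, and $\alpha<(k-1)\lfloor1+\varepsilon^{-1}-\varepsilon^{-1/2}\rfloor$.
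\item The functions are real, the system is ergodic, and $\alpha\le1/(8\sqrt\varepsilon)$.
\end{enumerate}
\end{theorem}

We make no attempt to optimize $C$ or $C_k$.

Avigad and Towsner also prove that one $n$ serves for many levels at once \cite[Lemma 6.8]{AT}. To find a sequence of good levels of length $\alpha$, they start from a sequence of length $\alpha^\theta$, for some $\theta<\omega^\omega$. The following shows that length $\alpha\cdot Q$, with $Q$ finite, is enough. Its proof does not use Theorem~\ref{t:HK}, so the bound $\omega$ by itself needs no nilpotent structure theory.

\begin{proposition}\label{p:many}
Let $Q>k^3/\varepsilon$ be an integer, and let $\delta_0<\cdots<\delta_Q$ be ordinals. There are $j<Q$ and $n$ such that $\frac1m\sum_{i<m}\|E_\delta P^i-P^i_\delta\|^2<\varepsilon$ for every $m\ge n$ and every $\delta\in[\delta_j,\delta_{j+1}]$.
\end{proposition}

\section{A finite window}\label{s:window}

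We begin with the usual van der Corput induction, as in \cite{FKO,HK}, keeping count of the compact extensions it uses.

\begin{lemma}\label{l:window}
Let $a_1,\ldots,a_k$ be distinct integers, where $k\ge1$, and let $\|g_l\|_\infty\le1$ for each $l$. For every factor $\YY$,
\[
\limsup_m\frac1m\sum_{i<m}\Big\|E\Big(\prod_{l=1}^kT^{a_li}g_l\Bigm|\YY\Big)\Big\|^2\le\|E(g_1\mid Z^{k-1}(\YY))\|^2 .
\]
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. Let $k>1$. If we replace $g_1$ by its projection on $Z^{k-1}(\YY)$, the bound holds term by term. So it suffices to show that the left side vanishes when $g_1\perp Z^{k-1}(\YY)$. Applying $T^{-a_ki}$, we may assume that $a_k=0$.

In $\XX\times_\YY\XX$, put $u_i=\prod_{l=1}^{k-1}T^{a_li}(g_l\otimes\bar g_l)$. The $i$th term of our average is $\int(g_k\otimes\bar g_k)u_i$, so it is enough to show that $\frac1m\sum_{i<m}u_i\to0$. We have
\[
\langle u_{i+h},u_i\rangle=\Big\|E\Big(\prod_{l=1}^{k-1}T^{a_li}(\bar g_l\,T^{a_lh}g_l)\Bigm|\YY\Big)\Big\|^2 .
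\]
By induction, the upper Ces\`aro limit of this in $i$ is at most $\|E(\bar g_1T^{a_1h}g_1\mid Z^{k-2}(\YY))\|^2$. Since $a_1\ne0$, Lemma~\ref{l:crit} shows that this bound has Ces\`aro limit $0$ in $h$. Van der Corput's lemma completes the proof.
\end{proof}

Replacing the $f_l$ by their projections one at a time, we conclude that for every $\alpha$,
\begin{equation}\label{e:window}
E_\alpha(P^i-P^i_{\alpha+k-1})\ \text{ is null.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:many}]
Put $\beta_j=\delta_{j+1}+(k-1)$ and $b_j=\sum_l\|E_{\beta_j}f_l-E_{\delta_j}f_l\|$. The intervals $(\delta_j,\beta_j]$ with $j$ in a given class modulo $k$ are disjoint. By Bessel's inequality and Cauchy-Schwarz, $\sum_{j<Q}b_j^2\le k^3$, so $b_j^2<\varepsilon$ for some $j$. For $\delta\in[\delta_j,\delta_{j+1}]$,
\[
\|E_\delta P^i-P_\delta^i\|\le\|E_\delta(P^i-P^i_{\beta_j})\|+\|P^i_{\beta_j}-P^i_\delta\|
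\le\|E_{\delta_{j+1}}(P^i-P^i_{\beta_j})\|+b_j .
\]
The right side does not depend on $\delta$, and \eqref{e:window} applies to its first term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complex}]
Put $\Phi_\alpha=\Av_i\|P^i_\alpha\|^2\in[0,1]$. If $k-1\le\alpha\le\beta$, the functions $E_\beta f_l\,\overline{E_\alpha f_l}$ and $|E_\alpha f_l|^2$ have the same projection on $\YY_{k-1}$. Applying \eqref{e:window} at level $0$ to these two families gives $\Av_i\langle P^i_\beta,P^i_\alpha\rangle=\Phi_\alpha$. Hence
\[
\Av_i\|P^i_\beta-P^i_\alpha\|^2=\Phi_\beta-\Phi_\alpha .
\]
In particular, $\Phi$ is nondecreasing from level $k-1$ on. By \eqref{e:window} again,
\[
D_\alpha=\Av_i\|E_\alpha(P^i_{\alpha+k-1}-P^i_\alpha)\|^2\le\Phi_{\alpha+k-1}-\Phi_\alpha\qquad(\alpha\ge k-1).
\]
Divide these $\alpha$ into $k-1$ classes, according to their finite parts modulo $k-1$. Within a class the intervals $(\alpha,\alpha+k-1]$ are disjoint, so the $D_\alpha$ sum to at most $1$. This proves the first claim. For the second, consider $\alpha=j(k-1)$ with $1\le j\le\lfloor1+\varepsilon^{-1}\rfloor$.
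\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:erg}]
Put $h_l=E_{\alpha+k-1}f_l-E_\alpha f_l$, and expand $E_\alpha(P^i_{\alpha+k-1}-P^i_\alpha)$ in terms of the $E_\alpha f_l$ and the $h_l$. Terms containing exactly one $h_l$ vanish. Each remaining term has squared modulus at most $4^k\,T^{li}E_\alpha|h_l|^2\cdot T^{l'i}E_\alpha|h_{l'}|^2$ for some $l<l'$. For $u,v\ge0$, positivity and ergodicity give $\Av_i\int u\,T^{(l'-l)i}v\le k\int u\int v$. So \eqref{e:window} yields $D_\alpha^{1/2}\le4^k\sqrt k\sum_l\|h_l\|^2$. Finally, for each $l$, the sum of $\|h_l\|^2$ over all $\alpha$ is at most $k-1$.
\end{proof}

\section{Approximating independence on a torus}\label{s:torus}

The values of a random polynomial of degree $s$ on a torus are $(s+1)$-wise independent. We show that products of real functions can barely distinguish them from fully independent values, however many factors there are. This fails for complex functions, as characters show.

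The first lemma is an elementary case of the principle that bounded independence controls products of small total variance; see \cite{GY,GKM}. The \emph{minority probability} of a random sign is the probability of its less likely value.

\begin{lemma}\label{l:signs}
Let $\xi_0,\ldots,\xi_{k-1}$ be $(s+1)$-wise independent random signs, whose minority probabilities sum to $\rho$. Then
\[
\Big|\prod_l\EE\xi_l\Big|\le e^{-2\rho},\qquad
\Big|\EE\prod_l\xi_l-\prod_l\EE\xi_l\Big|\le\frac{2(2\rho)^{s+1}}{(s+1)!}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $1-2t\le e^{-2t}$. For the second, assume that the minority value is always $-1$, and let $S$ count its occurrences. Taylor's theorem for $(1+t)^S$ at $t=-2$ gives
\[
\Big|(-1)^S-\sum_{j\le s}(-2)^j\binom Sj\Big|\le2^{s+1}\binom S{s+1}.
\]
For $j\le s+1$, the expectation of $\binom Sj$ is the same as for independent signs, and is at most $\rho^j/j!$.
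\end{proof}

We use Ball's form of the Brascamp-Lieb inequality \cite{B}, written for Gaussian measure. Suppose that unit vectors $\theta_l\in\RR^n$ and weights $c_l>0$ satisfy $\sum_lc_l\theta_l\theta_l^{\mathsf T}=I$. Then, for a standard Gaussian vector $\gamma$ and functions $h_l\ge0$,
\begin{equation}\label{e:BL}
\EE\prod_lh_l(\langle\gamma,\theta_l\rangle)^{c_l}\le\prod_l\big(\EE\,h_l(\langle\gamma,\theta_l\rangle)\big)^{c_l}.
\end{equation}
We will reach this position by a variant of Lewis's determinant maximization \cite{Lew}.

\begin{lemma}\label{l:torus}
There are absolute constants $C_0,c>0$ with the following property. Let $K$ be a torus, and let $F_0,\ldots,F_{k-1}:K\to[-1,1]$ be measurable. Put $p(l)=\sum_{j\le s}\binom lju_j$, where $u_0,\ldots,u_s$ are independent and uniform in $K$. Then
\[
\Big|\EE\prod_{l<k}F_l(p(l))-\prod_{l<k}\int F_l\Big|\le\eta_0(s):=C_0e^{-c\sqrt s}.
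\]
\end{lemma}

\begin{proof}
Any $s+1$ or fewer of the $p(l)$ are independent and uniform, because an integer matrix of full row rank induces a surjection between powers of a torus. By approximation and multilinearity, we may assume that each $F_l$ takes the values $\pm1$ and is constant on the boxes of a finite grid. Let $\rho_l$ be its minority probability, and let $\rho=\sum_l\rho_l$.

Put $n=\lfloor c_0\sqrt s\rfloor$, where $c_0$ is a small absolute constant. Taking $C_0$ large, we may assume that $n\ge1$. If $\rho\le4n$, Lemma~\ref{l:signs} bounds the error by $2^{-s}$. So suppose $\rho>4n$. Then $|\prod_l\int F_l|\le e^{-8n}$, and it remains to bound the mean of $P=\prod_lF_l(p(l))$. We do this by comparing $P$ with a random translate of itself.

\emph{Step 1: translations.} For $t\in K$, let
\[
d_l(t)=\tfrac12\min_\pm\|F_l\pm F_l(\cdot+t)\|_1 .
\]
This is the minority probability of $F_l\cdot F_l(\cdot+t)$. The function $d_l$ is even, subadditive, Lipschitz, at most $1/2$, and zero at $0$. The continuous function $\frac12\|F_l-F_l(\cdot+t)\|_1$ vanishes at $0$ and has mean $2\rho_l(1-\rho_l)\ge\rho_l$. Since $K$ is connected, it equals $\rho_l$ at some $t_0$. Then $\rho_l=d_l(t_0)\le d_l(t)+d_l(t_0-t)$ for all $t$, so
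\begin{equation}\label{e:mean}
\int_Kd_l\ge\rho_l/2 .
\end{equation}
We discard the indices with $\rho_l=0$, whose factors are constant signs.

Fix a homomorphism $\iota:\RR\to K$ with dense image, and abbreviate $d_l(\iota t)$ to $d_l(t)$. Put $e_l=(\binom lj)_{j<n}\in\RR^n$; any $n$ of these vectors form a basis. For $q\in\RR^n$, let $P_q$ be the result of replacing $u_j$ by $u_j+\iota q_j$ in $P$, for each $j<n$. This replaces $p(l)$ by $p(l)+\iota\langle q,e_l\rangle$. Let $d(q)=\sum_ld_l(\langle q,e_l\rangle)$.

Now let $q$ be a centered Gaussian vector, independent of the $u_j$. Its characteristic function is nonnegative, so the Fourier expansion of $P$ on $K^{s+1}$ gives $(\EE P)^2\le\EE(PP_q)$. Applying Lemma~\ref{l:signs} to $PP_q$ for each fixed $q$, we obtain
\begin{equation}\label{e:two}
(\EE P)^2\le\EE\,e^{-2d(q)}+\frac{2\,\EE(2d(q))^{s+1}}{(s+1)!}.
\end{equation}

\emph{Step 2: choosing the covariance.} For $v\ge0$, let $c_l(v)$ be the mean of $d_l$ under the normal law of variance $v$. It is continuous, positive for $v>0$, and $O(\sqrt v)$. Since $\iota$ has dense image, $c_l(v)\to\int_Kd_l$ as $v\to\infty$. For a positive definite $n\times n$ matrix $\Sigma$, put $v_l=\langle\Sigma e_l,e_l\rangle$ and
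\[
J(\Sigma)=\log\det\Sigma-\sum_l\int_0^{v_l}c_l(v)\,\frac{dv}v .
\]
We claim that $J$ attains its maximum. There is a $\kappa>0$ such that every unit vector $e$ satisfies $\langle e,e_l\rangle^2\ge\kappa$ for all but at most $n-1$ indices. Taking $e$ to be a top eigenvector of $\Sigma$, we get $v_l\ge\kappa\|\Sigma\|$ for those indices. By \eqref{e:mean}, their limits $c_l(\infty)$ sum to at least $\rho/2-(n-1)/2>n+1$. Since $\log\det\Sigma\le n\log\|\Sigma\|$, it follows that $J\to-\infty$ as $\|\Sigma\|\to\infty$. Also $J\le\log\det\Sigma$, and the claim follows.

At a maximum, writing $c_l$ for $c_l(v_l)$, we have $\Sigma^{-1}=\sum_l(c_l/v_l)e_le_l^{\mathsf T}$. So the unit vectors $\theta_l=\Sigma^{1/2}e_l/\sqrt{v_l}$ satisfy
\[
\sum_lc_l\theta_l\theta_l^{\mathsf T}=I,\qquad\sum_lc_l=n .
\]
Take $q=\Sigma^{1/2}\gamma$, with $\gamma$ standard Gaussian. Then $d(q)=\sum_lc_l\zeta_l$, where $\zeta_l=d_l(\sqrt{v_l}\langle\gamma,\theta_l\rangle)/c_l$ is nonnegative with mean $1$.

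\emph{Step 3: the estimates.} For $0\le t\le1$, integrate the inequality $d_l(\sqrt{v_l}\,t)\le d_l(\sqrt{v_l}\,u)+d_l(\sqrt{v_l}(u-t))$ over $u\in[0,1]$. The normal density is bounded below on $[-1,1]$, so $d_l(\sqrt{v_l}\,t)\le C_1c_l$ with $C_1$ absolute. By subadditivity,
\[
\zeta_l\le C_1(1+|\langle\gamma,\theta_l\rangle|).
\]
This has two consequences, with absolute constants $c_1,C_2>0$. First, $\zeta_l$ has mean $1$ and bounded second moment, so $\EE e^{-2\zeta_l}\le e^{-c_1}$ by the Paley-Zygmund inequality. Then \eqref{e:BL} gives $\EE e^{-2d(q)}\le e^{-c_1n}$. Second, $\|\zeta_l\|_{s+1}\le C_2\sqrt{s+1}$, so $\|d(q)\|_{s+1}\le C_2n\sqrt{s+1}$. The last term of \eqref{e:two} is therefore at most $2(2eC_2n/\sqrt{s+1})^{s+1}$, which is at most $2^{-s}$ if $c_0$ is small enough. Thus $(\EE P)^2\le e^{-c_1n}+2^{-s}$, as required.
\end{proof}

\section{Approximating characteristic factors}\label{s:char}

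To apply Lemma~\ref{l:torus}, we need tori that act on a system while fixing a given factor. The subgroups of the Host-Kra structure groups that do this may be disconnected, so we construct a relative filtration instead. The construction is in the spirit of Ratner's description of joinings with unipotent flows \cite{R}.

\begin{lemma}\label{l:tower}
Let $\WW$ be ergodic, let $\VV$ be a factor, and let $M$ be a nilfactor. There are factors $\VV\subseteq\WW_0\subseteq\cdots\subseteq\WW_r=\VV\vee M$ with $\WW_s\subseteq Z^{s+1}(\VV)$. For $1\le s\le r$, there is a measure-preserving action of a torus $K_s$ on $\WW_s$ such that:
\begin{enumerate}
\item averaging over $K_s$ is the projection from $\WW_s$ to $\WW_{s-1}$;
\item the Furstenberg joining of $\WW_s$ is invariant under $(x_l)_{l<k}\mapsto(p(l)x_l)_{l<k}$ whenever $p(l)=\sum_{j\le s}\binom lju_j$ with $u_j\in K_s$.
\end{enumerate}
\end{lemma}

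\begin{proof}
Write $M=(G/\Gamma,a)$, and let $V_1\subseteq V_2\subseteq\cdots$ be nilfactors generating $\NN(\VV)$. By (N1), the joining of $V_t$ and $M$ is Haar measure on a closed orbit $O_t$ of a group $L_t$. The projection of $L_t$ to $G$ is onto: its image contains $a$, and it contains $G^\circ$ because $O_t$ projects onto $M$.

Let $\mathfrak n_t=\{\xi\in\mathrm{Lie}(G):(0,\xi)\in\mathrm{Lie}(L_t)\}$. This is exactly the set of $\xi$ such that the flow $\mathrm{id}\times\exp(\RR\xi)$ preserves the joining of $V_t$ and $M$, since such a flow must be tangent to $O_t$. So the spaces $\mathfrak n_t$ decrease with $t$. After dropping finitely many terms, we may assume that they all equal one Lie algebra $\mathfrak n$. The group $N=\exp\mathfrak n$ is normal in $G$, because $L_t$ maps onto $G$. The fibers of the submersion $O_t\to V_t$ are compact manifolds whose components are $N$-orbits. Hence $N$ is rational, and each fiber consists of finitely many $N$-orbits.

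Put $N_1=N$ and $N_{s+1}=[N_s,G]$. These groups are rational by (N3), and $N_{r+1}$ is trivial for some $r$. Define
\[
M_s=G/N_{s+1}\Gamma,\qquad\WW_s=\VV\vee M_s,\qquad K_s=N_s/N_{s+1}(N_s\cap\Gamma).
\]
Since $N_s$ is central modulo $N_{s+1}$, the group $K_s$ is a torus. It acts on $M_s$, commuting with $T$, with quotient $M_{s-1}$.

For $g$ in $\VV$ and $h$ in $M$, Theorem~\ref{t:HK} gives
\begin{equation}\label{e:approx}
E(gh\mid\NN(\WW))=\lim_tE(g\mid V_t)\,h .
\end{equation}
Integrating, we see that $\mathrm{id}\times N$ preserves the joining of $\VV$ and $M$. So $K_s$ acts on $\WW_s$, and (1) holds, as one checks on products $gh$. Thus $\WW_s$ is a compact group extension of $\WW_{s-1}$. Also, $V_1\vee M_0$ is a finite-to-one extension of $V_1$, so $M_0\subseteq Z(V_1)\subseteq Z(\VV)$. By Lemma~\ref{l:Z}(1), $\WW_s\subseteq Z^{s+1}(\VV)$.

Finally, since $L_t$ maps onto $G$, induction on $s$ shows that $\{1\}\times N_s\subseteq(L_t)_s$. By (N2), for $b\in N_s$ and $j\le s$, the Furstenberg joining of $V_t\vee M$ is invariant under $(\mathrm{id}\times b^{\binom lj})_{l<k}$. By \eqref{e:approx} and Theorem~\ref{t:HK}, this invariance passes to $\VV\vee M$. This proves (2).
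\end{proof}

\begin{proposition}\label{p:char}
There is a nonincreasing positive sequence $(\eta(w))_{w\ge0}$, with $\sum_w\eta(w)<\infty$, that has the following property. Let $\VV$ be a factor of any system $\WW$, and let $k$ be arbitrary. Let $F_l$ and $F_l'$, for $l<k$, be real functions bounded by $1$ with $F_l-F_l'\perp Z^w(\VV)$. Then, for every bounded $\VV^{\otimes k}$-measurable $\Theta$,
\begin{equation}\label{e:char}
\Big|\int\Theta\cdot\Big(\bigotimes_lF_l-\bigotimes_lF_l'\Big)\,d\nu\Big|\le\eta(w)\int|\Theta|\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
First suppose that $\WW$ is ergodic and $w\ge1$. We prove \eqref{e:char} with the constant $2\sum_{s\ge w}\eta_0(s)$.

Projecting the $F_l$ and $F_l'$ on $\VV\vee\NN(\WW)$ does not change the left side. For $\Theta$ a product this follows from Theorem~\ref{t:HK}, and the general case follows by density. By martingale convergence, it is then enough to treat their projections on $\VV\vee M$, for a nilfactor $M$. Take $\WW_s$ and $K_s$ from Lemma~\ref{l:tower}, and write $F_{l,s}=E(F_l\mid\WW_s)$. The action of $K_s$ fixes $\VV$, so averaging over $p$ in part (2) of that lemma gives
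\[
\int\Theta\cdot\bigotimes_lF_{l,s}\,d\nu=\int\Theta(x)\,\EE_p\prod_lF_{l,s}(p(l)x_l)\,d\nu(x).
\]
For each $x$, apply Lemma~\ref{l:torus} to the functions $u\mapsto F_{l,s}(ux_l)$ on $K_s$. By part (1), we get
\[
\Big|\int\Theta\cdot\Big(\bigotimes_lF_{l,s}-\bigotimes_lF_{l,s-1}\Big)d\nu\Big|\le\eta_0(s)\int|\Theta|\,d\nu .
\]
Sum this over $w\le s\le r$, and do the same for the $F_l'$. The functions $F_l$ and $F_l'$ have the same projection on $\WW_{\min(w-1,r)}\subseteq Z^w(\VV)$, so the ergodic case follows.

In general, let $w\ge2$. The factor $\VV'=Z(\VV)$ contains the invariant sets. By Lemma~\ref{l:Z}(3), almost every ergodic component satisfies the hypothesis with $\VV'$ and $w-1$ in place of $\VV$ and $w$. The measure $\nu$ is the integral of the Furstenberg joinings of the components. So \eqref{e:char} holds with $\eta(w)=2\sum_{s\ge w-1}\eta_0(s)$. Put $\eta(0)=\eta(1)=\max(2,\eta(2))$. The sequence is summable because $\sum_ss\,\eta_0(s)<\infty$.
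\end{proof}

\section{Approximating weak mixing of all orders}\label{s:all}

In this section the $f_l$ are real. We combine two estimates, both independent of $k$. The first bounds the influence of the levels above $\alpha+w$ pointwise, up to a null error.

\begin{lemma}\label{l:point}
Let $\Delta_i=E_\alpha(P^i-P^i_{\alpha+w})$. Then the sequence $(|\Delta_i|-\eta(w))_+$ is null.
\end{lemma}

\begin{proof}
Write $\eta=\eta(w)$ and $H_i=P^i-P^i_{\alpha+w}$. Let $\WW$ be the relative product of $n+1$ copies of $\XX$ over $\YY_\alpha$, with coordinates $x_0,\ldots,x_n$. Let $\VV$ be the factor generated by $x_1,\ldots,x_n$. By Lemma~\ref{l:Z}(2), the functions $F_l=f_l(x_0)$ and $F_l'=(E_{\alpha+w}f_l)(x_0)$ satisfy the hypothesis of Proposition~\ref{p:char}.

Put $\tilde\Delta_i=\frac1n\sum_{j=1}^nH_i(x_j)$. Conditional independence gives $\|\tilde\Delta_i-\Delta_i\|\le2/\sqrt n$. Moreover,
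\[
\tilde\Delta_i(x)=A(x,T^ix,\ldots,T^{(k-1)i}x),
\]
where $A$ is a finite sum of tensor products of functions in $\VV$, and does not depend on $i$. Let $\phi(t)=\operatorname{sgn}(t)(|t|-\eta)_+$, and apply \eqref{e:char} with $\Theta=\phi(A)$. Both $\Theta$ and $|\Theta|$ are uniform limits of polynomials in $A$, so the integrals in \eqref{e:char} equal the corresponding Ces\`aro limits. Since $E(H_i(x_0)\mid\VV)=\Delta_i$, we obtain
\[
\Av_i\int\big(\Delta_i\,\phi(\tilde\Delta_i)-\eta\,|\phi(\tilde\Delta_i)|\big)\le0 .
\]
The function $\phi$ is $1$-Lipschitz, so replacing $\tilde\Delta_i$ by $\Delta_i$ changes each integral by at most $2(2+\eta)/\sqrt n$. The integrand then becomes $(|\Delta_i|-\eta)_+^2$. Now let $n\to\infty$.
\end{proof}

The second estimate will show that a product of real martingales bounded by $1$ has bounded total drift, regardless of the number of factors.

\begin{lemma}\label{l:convex}
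On $[-1,1]^k$, let $\Pi(x)=\prod_lx_l$, $U(x)=\sum_l(1-x_l^2)$, and $\Psi=24e^{-U/4}$. Then $\Psi+\Pi$ and $\Psi-\Pi$ are convex.
\end{lemma}

\begin{proof}
Let $\Pi_l$ and $\Pi_{lm}$ denote the product with the indicated factors omitted. Since $|x_l|\le e^{-(1-x_l^2)/2}$, each of $|\Pi|$, $|\Pi_l|$, $|\Pi_{lm}|$ is at most $e^{1-U/2}$. Fix a direction $v\in\RR^k$, and put
\[
b_l=x_lv_l,\qquad B=\sum_lb_l,\qquad y_l=(1-x_l^2)v_l .
\]
Then $v_l=x_lb_l+y_l$ and $\sum_l|y_l|\le|v|\sqrt U$. Substituting into $\partial_v^2\Pi=\sum_{l\ne m}v_lv_m\Pi_{lm}$ gives
\[
\partial_v^2\Pi=\Pi\cdot\Big(B^2-\sum_lb_l^2\Big)+2\sum_my_m\Pi_m(B-b_m)+\sum_{l\ne m}y_ly_m\Pi_{lm}.
\]
Therefore
\begin{align*}
|\partial_v^2\Pi|&\le e^{1-U/2}\big(B^2+3|v|^2+2|B||v|\sqrt U+U|v|^2\big)\\
&\le e^{1-U/2}\big(2B^2+(3+2U)|v|^2\big).
\end{align*}
On the other hand, $\partial_v^2\Psi=e^{-U/4}(6B^2+12|v|^2)$. This is at least as large, because $2e<6$ and $(3+2U)e^{1-U/4}\le8e^{3/8}<12$.
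\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Let $\Psi^i_\beta$ be the value of $\Psi$ at the vector $(T^{li}E_\beta f_l)_{l<k}$. It is a product of translates of $k$ fixed functions, so $\psi_\beta=\Av_i\int\Psi^i_\beta\,d\mu$ exists, and lies in $[0,24]$. For $\beta\le\beta'$, Lemma~\ref{l:convex} and the conditional Jensen inequality give
\begin{equation}\label{e:drift}
|E_\beta P^i_{\beta'}-P^i_\beta|\le E_\beta\Psi^i_{\beta'}-\Psi^i_\beta .
\end{equation}
In particular, $\psi_\beta$ is nondecreasing in $\beta$.

Fix $\alpha$, and put $R^i_w=E_\alpha(P^i-P^i_{\alpha+w})$. Then $D_\alpha=\Av_i\|R^i_0\|^2$, and $R^i_{k-1}$ is null by \eqref{e:window}. We have
\[
(R^i_0)^2\le(R^i_{k-1})^2+\sum_{w=1}^{k-1}|R^i_{w-1}-R^i_w|\,\big(|R^i_{w-1}|+|R^i_w|\big).
\]
By Lemma~\ref{l:point}, $|R^i_{w-1}|+|R^i_w|$ is at most $2\eta(w-1)$ plus a null sequence. Also, $R^i_{w-1}-R^i_w=E_\alpha(P^i_{\alpha+w}-P^i_{\alpha+w-1})$, so \eqref{e:drift} gives
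\[
\|R^i_{w-1}-R^i_w\|_1\le\int(\Psi^i_{\alpha+w}-\Psi^i_{\alpha+w-1})\,d\mu .
\]
Integrating and averaging over $i$, we find that
\[
D_\alpha\le2\sum_{w\ge1}\eta(w-1)\,(\psi_{\alpha+w}-\psi_{\alpha+w-1}).
\]
For fixed $w$, the differences on the right sum over all $\alpha$ to at most $24$. So $\sum_\alpha D_\alpha\le C$, with $C=48\sum_w\eta(w)$. There are more than $C/\varepsilon$ natural numbers $\alpha\le C/\varepsilon$, so one of them has $D_\alpha<\varepsilon$.
\end{proof}

\section{Lower bounds}\label{s:lower}

Our examples are built from the classical affine skew product. Let $\Omega$ be a finite probability space with a measure-preserving permutation $\sigma$, and let $x_0$ be a fixed irrational number. On $\Omega\times\mathbb T^d$, define
\[
T(r,x_1,\ldots,x_d)=(\sigma r,\ x_1+x_0,\ x_2+x_1,\ \ldots,\ x_d+x_{d-1}).
\]
Then $T^ix_t=\sum_{j\le t}\binom ijx_{t-j}$. The system is ergodic if $\sigma$ is a cycle. Write $e(y)=e^{2\pi\sqrt{-1}\,y}$.

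\begin{lemma}
For $1\le\alpha\le d$, the factor $\YY_\alpha$ is generated by $r,x_1,\ldots,x_\alpha$.
\end{lemma}

\begin{proof}
Let $0\le\alpha<d$, and suppose that $\YY_\alpha$ is as described, or trivial if $\alpha=0$. The factor generated by $r,x_1,\ldots,x_{\alpha+1}$ is a compact extension of $\YY_\alpha$. Its orthogonal complement is spanned by the functions $h=b(r)e(n\cdot x)$ whose last nonzero frequency $n_t$ has $t\ge\alpha+2$. For any $h'=b'(r)e(n'\cdot x)$, the frequency of $x_{t-1}$ in $h'\,T^{-i}h$ is $n'_{t-1}+n_{t-1}-in_t$. So $E_\alpha(hT^ih')=0$ for all but at most one $i$. By Lemma~\ref{l:crit}, $h\perp\YY_{\alpha+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
For (1) and (3), let $\Omega$ consist of $2R$ points of equal mass, and let $d=R+1$. Let $t:\Omega\to\{1,\ldots,d\}$ take the value $1$ at $R$ points, and each other value once. Put $f=\cos2\pi x_{t(r)}$. For some $0<j<k$, take $f_0=f_j=f$, and let the other functions be $1$.

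Suppose $i\ne0$ and $\sigma^{ji}$ is the identity. Let $1\le\alpha\le R$. On the set where $t(r)=\alpha+1$, we have
\[
P^i_\alpha=0,\qquad E_\alpha P^i=\tfrac12\cos2\pi(T^{ji}x_{\alpha+1}-x_{\alpha+1}),
\]
and $T^{ji}x_{\alpha+1}-x_{\alpha+1}$ is uniformly distributed. So $\|E_\alpha P^i-P^i_\alpha\|^2\ge1/(16R)$. At level $0$ we have $P^i_0=0$ and $E_0P^i=\frac14\cos2\pi jix_0$, which has mean square $1/32$ along any arithmetic progression.

For (1), take $R=\lfloor1/(16\varepsilon)\rfloor$, and let $\sigma$ be the identity and $j=1$. If $k>2R$, we may instead let $\sigma$ be a cycle and $j=2R$. In both cases the estimates apply to every $i\ne0$, so $D_\alpha\ge\varepsilon$ for $\alpha\le R$.

For (3), take $R=\lfloor1/(8\sqrt\varepsilon)\rfloor$, and let $\sigma$ be a cycle and $j=1$. The estimates apply to the nonzero multiples of $2R$, so $D_\alpha\ge1/(64R^2)\ge\varepsilon$ for $\alpha\le R$.

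For (2), take $R=\lfloor1+\varepsilon^{-1}-\varepsilon^{-1/2}\rfloor$ and $d=R(k-1)$, and let $\sigma$ be the identity on $\Omega=\{1,\ldots,R\}$. Give mass $\varepsilon$ to each $r\ge2$. The point $1$ then has mass at least $\sqrt\varepsilon$. Put
\[
f_l=e(b_lx_{r(k-1)}),\qquad b_l=(-1)^l\binom{k-1}l .
\]
The sum $\sum_lb_l\binom{li}j$ vanishes for $j<k-1$, and equals $(-i)^{k-1}$ for $j=k-1$. So on the $r$th component, $P^i$ has modulus $1$ and depends only on the coordinates $x_t$ with $1\le t\le(r-1)(k-1)$. If $\alpha\ge1$ and $(r-1)(k-1)\le\alpha<r(k-1)$, then $|E_\alpha P^i|=1$ and $P^i_\alpha=0$ on that component. Hence $D_\alpha\ge\varepsilon$.

Finally, $P^i_0=0$. For $i\ne0$, the function $P^i$ is constant on the first component and has integral $0$ on the others. So $|E_0P^i|\ge\sqrt\varepsilon$, and $D_0\ge\varepsilon$ as well.
\end{proof}

\end{document}
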